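\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\scrC}{{\mathscr C}}
\numberwithin{equation}{section}

\title[Nonnegativity preserving kernels by summation by parts]{Nonnegativity preserving kernels by summation by parts. Application to Stochastic Volterra Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of Alfonsi's theorem that completely monotone kernels, and more generally mixtures of real exponentials, preserve nonnegativity. The proof consists of Chebyshev's covariance identity and one summation by parts. It starts from the definition, solves no linear system, and yields the strict positivity statement from the same formula. We then shorten the proofs of the two characterizations of these kernels and of the invariance of closed convex sets by Stochastic Volterra Equations.
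\end{abstract}

\maketitle

\section{Introduction}

In many models with memory, an impulse of size $x$ received at time $s$ contributes $xG(t-s)$ to the state at a later time $t$, where $G:\R_+\to\R_+$ is a given kernel. Impulses $x_1,\dots,x_K$ of arbitrary signs at times $t_1<\dots<t_K$ thus produce the path
\begin{equation}\label{def_X}
X_t=\sum_{j:\,t_j\le t}x_jG(t-t_j),\qquad t\ge0.
\end{equation}
Alfonsi~\cite{Al} says that $G$ preserves nonnegativity when every such path that is nonnegative at the impulse times is nonnegative at all times. His main theorem \cite[Theorem~2.11]{Al} asserts that every kernel $G(t)=\int_\R e^{-\rho t}\mu(d\rho)$ has this property. It adds that if $G$ is not a single exponential and $x_1>0$, then after $t_1$ the path can vanish only at impulse times. The theorem has since been applied to equations with jumps by Alfonsi and Szulda~\cite{AS}, to comparison principles by Ca\~nadas and Friesen~\cite{CF}, and to covariance processes by G\"unther and Overbeck~\cite{GO}. Abi Jaber et al.~\cite{AAS} have extended it to kernels that are not of convolution type.

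The proof in~\cite{Al} has three stages. A linear minimization problem, solved by Gaussian elimination, first reduces the question to the paths that are reset to zero at $t_2,t_3,\dots$. Such a path is then decomposed into its exponential components, and an induction follows the rate $\rho$ at which these components change sign. A further comparison gives strict positivity for general paths.

Two other routes can be assembled from earlier work, and both rest on the log-convexity of~$G$. The first goes back to Kaluza~\cite{Ka}, who showed that the reciprocal of a power series with positive log-convex coefficients has nonpositive coefficients after the constant one. This covers equally spaced times. Friedman~\cite{Fr} and Miller~\cite{Mi} used similar ratio conditions for Volterra equations. For arbitrary times, the closest result we know is that of Liao et al.~\cite[Lemmas~2.2 and~2.3]{LTZ}. They determine the signs of the inverse of a triangular matrix with monotone ratios, by means of a product formula involving two auxiliary arrays. Applied to the matrix $(G(t_k-t_j))_{j\le k}$, this can replace the second stage above. The second route is probabilistic. The inequalities that characterize nonnegativity preserving kernels in \cite[Theorem~2.6]{Al} are the ones that define Kingman's semi-$p$-functions~\cite{Ki72}. They hold for the $p$-function of any regenerative phenomenon~\cite{Ki64}, and one can construct such a phenomenon for each normalized continuous nonincreasing log-convex function, see Kendall~\cite{Ke}. All these routes first establish the signs of auxiliary coefficients and then return to the path~\eqref{def_X}.

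We prove the whole theorem without any such coefficients (Theorem~\ref{thm_main}). We fix the time~$t$ and let the number of impulses vary: $S_k$ denotes the value that $X_t$ would have if only the first $k$ impulses occurred. Summation by parts writes $S_k$ as a nonnegative combination of $X_{t_k}$ and $S_1,\dots,S_{k-1}$, and both assertions can be read from this identity. The use of monotone ratios is Kaluza's idea, and the two identities we need are Chebyshev's and Abel's. Our contribution is to apply them to the partial sums~$S_k$.

Section~\ref{Sec_kernels} deals with kernels. It opens with the definition and the proof of the main theorem, which uses nothing that comes later. It continues with short proofs of the two characterizations \cite[Theorems~2.6 and~2.17]{Al}. Section~\ref{Sec_SVE} treats the stochastic invariance theorem \cite[Theorem~3.5]{Al}. There we discretize the solution itself, which avoids constructing a splitting scheme and proving its convergence.

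\section{Kernels that preserve nonnegativity}\label{Sec_kernels}

\subsection{Definition and notation}

In this section, a kernel is a function $G:\R_+\to\R_+$ with $G(0)>0$. Given $K\ge1$, times $0\le t_1<\dots<t_K$ and real numbers $x_1,\dots,x_K$, the path $X$ is defined by~\eqref{def_X}. Empty sums are zero.

\begin{definition}[{\cite[Definition~2.1]{Al}}]
Call the path $X$ admissible if $X_{t_k}\ge0$ for $1\le k\le K$. The kernel $G$ preserves nonnegativity if every admissible path satisfies $X_t\ge0$ for all $t\ge0$.
\end{definition}

Since $X$ vanishes before $t_1$, only the times $t>t_1$ with $t\notin\{t_2,\dots,t_K\}$ have to be examined.

\subsection{Mixtures of exponentials preserve nonnegativity}

By Bernstein's theorem \cite[Theorem~IV.12a]{Wi}, a completely monotone function with $G(0)=G(0+)<\infty$ is the Laplace transform of a finite measure on~$\R_+$. Completely monotone kernels are therefore a special case of the next statement, which is \cite[Theorem~2.11]{Al}.

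\begin{theorem}\label{thm_main}
Let $\mu$ be a nonzero finite Borel measure on $\R$, and assume that $G(t)=\int_\R e^{-\rho t}\mu(d\rho)$ is finite for every $t\ge0$. Then $G$ preserves nonnegativity. If moreover $\mu$ is not concentrated at one point, every admissible path with $x_1>0$ satisfies $X_t>0$ for all $t>t_1$ with $t\notin\{t_2,\dots,t_K\}$.
\end{theorem}

\begin{proof}
Note that $G>0$. For $a\ge0$ and $b,c>0$, expanding the product gives
\begin{multline}\label{cheb}
G(a)G(a+b+c)-G(a+b)G(a+c)\\
=\frac12\iint e^{-(\rho+\rho')a}\,(e^{-\rho b}-e^{-\rho'b})(e^{-\rho c}-e^{-\rho'c})\,\mu(d\rho)\mu(d\rho').
\end{multline}
The integrand vanishes for $\rho=\rho'$ and is positive otherwise. Hence
\begin{equation}\label{ratio}
\frac{G(a+b)}{G(a+b+c)}\le\frac{G(a)}{G(a+c)},
\end{equation}
with strict inequality when $\mu$ is not concentrated at one point.

Take an admissible path and a time $t>t_1$ that is not an impulse time. Let $t_m$ be the last impulse time before $t$. Put $S_0=0$ and, for $1\le j\le k\le m$,
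$$
S_k=\sum_{i=1}^kx_iG(t-t_i),\qquad q_{k,j}=\frac{G(t_k-t_j)}{G(t-t_j)}>0.
$$
For $j<k$, inequality~\eqref{ratio} with $a=t_k-t_{j+1}$, $b=t_{j+1}-t_j$ and $c=t-t_k$ reads $q_{k,j}\le q_{k,j+1}$. Since $X_{t_k}=\sum_{j=1}^kq_{k,j}(S_j-S_{j-1})$, summation by parts gives
\begin{equation}\label{abel}
q_{k,k}\,S_k=X_{t_k}+\sum_{j=1}^{k-1}(q_{k,j+1}-q_{k,j})\,S_j.
\end{equation}
Taking $k=1,\dots,m$ in turn shows that every $S_k$ is nonnegative. In particular $X_t=S_m\ge0$.

Under the additional assumptions, $S_1=x_1G(t-t_1)>0$, which settles the case $m=1$. If $m\ge2$, then $q_{m,2}>q_{m,1}$, and~\eqref{abel} gives $q_{m,m}X_t\ge(q_{m,2}-q_{m,1})S_1>0$.
\end{proof}

\begin{remark}\label{rk_logconvex}
The measure $\mu$ serves only to obtain~\eqref{ratio}. This inequality says that the increments of $\log G$ are nondecreasing, so every positive log-convex kernel preserves nonnegativity. The convolution structure is not needed either. The argument applies unchanged to $X_t=\sum_{t_j\le t}x_j\Gamma(t,t_j)$ if $\Gamma>0$ and, for all $u<t$, the map $s\mapsto\Gamma(u,s)/\Gamma(t,s)$ is nondecreasing on $[0,u]$.
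\end{remark}

\subsection{Characterization with a family of inequalities}

For a kernel $G$ and positive numbers $a_1,a_2,\dots$, we set as in~\cite{Al} $G_1(a_1)=G(a_1)/G(0)$ and, for $l\ge2$,
\begin{equation}\label{def_Gl}
G_l(a_1,\dots,a_l)=G_{l-1}(a_1,\dots,a_{l-2},a_{l-1}+a_l)-G_1(a_l)G_{l-1}(a_1,\dots,a_{l-1}).
\end{equation}
The following result is \cite[Theorem~2.6]{Al}. We replace the Gaussian elimination by a telescoping sum. The resulting identity~\eqref{entrance} is the first entrance decomposition in Kingman's theory.

\begin{theorem}\label{thm_char}
A kernel $G$ preserves nonnegativity if and only if $G_l\ge0$ for every $l\ge1$.
\end{theorem}

\begin{proof}
For $1\le i\le l$, let $A_i=G_i(a_1,\dots,a_{i-1},a_i+\dots+a_l)$. By~\eqref{def_Gl}, we have $A_i-A_{i+1}=G_i(a_1,\dots,a_i)G_1(a_{i+1}+\dots+a_l)$ for $i<l$. Summing over $i$ and multiplying by $G(0)$, we get
\begin{equation}\label{entrance}
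G(a_1+\dots+a_l)=\sum_{i=1}^lG_i(a_1,\dots,a_i)\,G(a_{i+1}+\dots+a_l).
\end{equation}
Let $t>t_K$. Take $(a_1,\dots,a_K)=(t-t_K,t_K-t_{K-1},\dots,t_2-t_1)$ and $\beta_{K+1-i}=G_i(a_1,\dots,a_i)$. For $l=K+1-j$, identity~\eqref{entrance} becomes
\begin{equation}\label{beta}
G(t-t_j)=\sum_{k=j}^K\beta_kG(t_k-t_j).
\end{equation}
Multiplying by $x_j$ and summing over $j$ gives $X_t=\sum_{k=1}^K\beta_kX_{t_k}$. This proves sufficiency, because impulses later than $t$ can always be discarded. Conversely, as $G(0)>0$, we can choose $x_1,\dots,x_K$ successively so that $X_{t_1}=1$ and $X_{t_2}=\dots=X_{t_K}=0$. This path is admissible and $X_t=G_K(a_1,\dots,a_K)$, where $K$ and the $a_i$ are arbitrary.
\end{proof}

We will use the following form of \cite[Proposition~2.8]{Al}.

\begin{corollary}\label{cor_convex}
Let $G$ be a nonincreasing kernel that preserves nonnegativity, with $G(0+)>0$, and let $0\le t_1<\dots<t_K<t$. There are weights $\beta_0,\dots,\beta_K\ge0$ with sum~$1$ such that, for all $x_0,\dots,x_K\in\R^d$,
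$$
x_0+\sum_{j=1}^KG(t-t_j)x_j=\beta_0x_0+\sum_{k=1}^K\beta_k\Big(x_0+\sum_{j=1}^kG(t_k-t_j)x_j\Big).
$$
\end{corollary}

\begin{proof}
The inequality $G_2(a,a)\ge0$ reads $G(0)G(2a)\ge G(a)^2$. As $G$ is positive near~$0$, it is positive everywhere. The weights in~\eqref{beta} are nonnegative, and the case $j=1$ gives $G(t-t_1)\ge G(t-t_1)\sum_{k=1}^K\beta_k$. Thus $\beta_0:=1-\sum_{k=1}^K\beta_k\ge0$, and the formula follows from~\eqref{beta}.
\end{proof}

\subsection{Characterization with the resolvent}

We write $*$ for convolution on $\R_+$. A resolvent of the first kind of a locally integrable kernel $G$ is a signed measure $R$ on $\R_+$, of locally finite variation, such that $(G*R)(t)=\int_{[0,t]}G(t-s)R(ds)=1$ for all $t\ge0$. It is called nonincreasing if the measure $R(h_1+ds)-R(h_2+ds)$ on $\R_+$ is nonnegative whenever $0\le h_1\le h_2$. As in~\cite{Al}, we use the classical fact that a right-continuous nonincreasing kernel has a unique resolvent, and that this resolvent is a nonnegative measure \cite[Theorems~5.5.2 and~5.5.5]{GLS}.

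The next theorem is \cite[Theorem~2.17]{Al}. For part~(1) we only recall Alfonsi's argument. For part~(2), a test function replaces his discrete resolvents and the compactness argument.

\begin{theorem}\label{thm_res}
Let $G$ be a right-continuous, locally integrable kernel.
\begin{enumerate}
\item If $G$ has a nonincreasing resolvent of the first kind, then it preserves nonnegativity.
\item If $G$ is nonincreasing and preserves nonnegativity, then its resolvent has the form $R(ds)=G(0)^{-1}\delta_0(ds)+r(s)ds$, where $r\ge0$ is locally integrable and nonincreasing. In particular, $R$ is nonincreasing.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $X$ be admissible. By induction on $K$, we may assume that $X\ge0$ on $[0,t_K]$. The function $X*R$ equals $x_1+\dots+x_K$ on $[t_K,\infty)$. Hence
$$
f(h):=\int_{[0,h)}X_{t_K+h-s}\,R(ds)=\int_{[0,t_K]}X_{t_K-s}\,[R(ds)-R(h+ds)]
$$
is nonnegative and nondecreasing in $h$. With $Y_h=X_{t_K+h}$, we have $f=Y*R$ almost everywhere. So $\int_0^hY_vdv=\int_0^hG(v)f(h-v)dv$, which is nondecreasing in~$h$. Right-continuity gives $Y\ge0$.

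(2) Let $\psi\ge0$ be smooth with compact support in some interval $(0,T)$, and extend it by zero to~$\R$. Put $\varphi=\psi(T-\cdot)$ and $z=\varphi'*R$. Then $z$ is continuous and $G*z=1*\varphi'=\varphi$. Fix $t>T$, and consider the path $X$ with $t_k=kT/N$ and $x_k=\int_{(k-1)T/N}^{kT/N}z(s)ds$ for $1\le k\le N$. As $G$ has total variation at most $G(0)$,
$$
|X_{t_k}-\varphi(t_k)|\le\varepsilon_N,\qquad\Big|X_t-\int_0^TG(t-s)z(s)ds\Big|\le\varepsilon_N,\qquad\text{where }\varepsilon_N=\frac TNG(0)\max_{[0,T]}|z|.
$$
Since $\varphi\ge0$, Corollary~\ref{cor_convex} with $x_0=0$ gives $X_t\ge-\varepsilon_N$. Letting $N\to\infty$, we obtain $\int_0^TG(t-s)z(s)ds\ge0$. But $(G*z)(t)=\varphi(t)=0$, so that $\int_T^tG(t-s)z(s)ds\le0$. Dividing by $t-T$ and letting $t\downarrow T$ yields
$$
0\ge z(T)=-\int\psi'(s)R(ds).
$$
The distributional derivative of $R$ on $(0,\infty)$ is therefore nonpositive, which means that $R$ has a nonincreasing density $r$ there. This density is nonnegative and integrable on bounded intervals because $R$ is nonnegative and locally finite. Finally, $(G*R)(0)=1$ gives $R(\{0\})=1/G(0)$.
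\end{proof}

\section{Stochastic Volterra Equations in a closed convex set}\label{Sec_SVE}

Let $W$ be a $d$-dimensional Brownian motion with filtration $(\cF_t)$, and let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ be Lipschitz continuous. Let $G:(0,\infty)\to\R_+$ be continuous, nonincreasing and square integrable on bounded intervals. From now on, $X$ denotes a solution of
\begin{equation}\label{SVE}
X_t=x_0+\int_0^tG(t-s)dZ_s,\qquad dZ_s=b(X_s)ds+\sigma(X_s)dW_s.
\end{equation}
Solutions are understood to be progressively measurable, with $\sup_{t\le T}\E[|X_t|^2]<\infty$ for all~$T$. We rely on the same existence results as~\cite{Al}. A unique solution exists when $G$ is continuous on $\R_+$, by Berger and Mizel~\cite[Theorem~3.A]{BM}. A unique solution exists and has continuous paths under the assumptions of \cite[Theorem~3.5]{Al}, by Wang~\cite[Theorems~1.1 and~1.3]{Wa}. These assumptions are that, for some $\varepsilon,\eta>0$ and all $T$, we have $G\in L^{2+\varepsilon}(0,T)$ and $\int_0^T(G(s+\delta)-G(s))^2ds\le C_T\delta^\eta$ for $0<\delta<T$.

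Let $\scrC\subset\R^d$ be nonempty, closed and convex. For $\lambda>0$, we call $\scrC$ $\lambda$-invariant if the solution of
\begin{equation}\label{SDE}
d\xi_t=\lambda b(\xi_t)dt+\lambda\sigma(\xi_t)dW_t
\end{equation}
almost surely stays in $\scrC$ whenever it starts from a point of $\scrC$. The following statement contains \cite[Theorem~3.5]{Al}.

\begin{theorem}\label{thm_SVE}
Let $x_0\in\scrC$, and assume one of the following conditions.
\begin{enumerate}
\item $G(0):=G(0+)\in(0,\infty)$, $G$ preserves nonnegativity, and $\scrC$ is $G(0)$-invariant.
\item $G(0+)=\infty$, $G$ is completely monotone or, more generally, positive and log-convex, and $\scrC$ is $\lambda$-invariant for all large $\lambda$.
\end{enumerate}
Then $\P(X_T\in\scrC)=1$ for every $T\ge0$. If $X$ has continuous paths, then $\P(\forall t\ge0,\ X_t\in\scrC)=1$.
\end{theorem}

As in~\cite{Al}, the proof separates the memory from the diffusion on each time step, and treats singular kernels by approximation.

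\begin{proof}
The second claim follows from the first one at rational times. Fix $T>0$. Below, $C$ denotes constants that do not depend on the parameters $N$, $k$ and $\varepsilon$. By the Cauchy--Schwarz inequality and It\^o's isometry, every deterministic $f\in L^2(0,T)$ satisfies
\begin{equation}\label{iso}
\E\Big[\Big|\int_0^tf(s)dZ_s\Big|^2\Big]\le C\int_0^tf(s)^2ds,\qquad t\le T.
\end{equation}

(1) Let $\lambda=G(0)$, $h=T/N$ and $t_k=kh$, and let $\omega$ be the modulus of continuity of $G$ on $[0,T]$. With $x_j=Z_{t_j}-Z_{t_{j-1}}$ for $j\ge1$, we set
$$
Y_k=x_0+\sum_{j=1}^kG(t_k-t_j)x_j,\qquad P_k=x_0+\sum_{j=1}^kG(t_{k+1}-t_j)x_j,\qquad e_k=\max_{0\le j\le k}\E[d_\scrC(Y_j)^2],
$$
where $d_\scrC$ is the distance to $\scrC$. By Corollary~\ref{cor_convex}, $P_k$ is a convex combination of $Y_0,\dots,Y_k$ with deterministic weights. Since $d_\scrC^2$ is convex, $\E[d_\scrC(P_k)^2]\le e_k$.

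Fix $k<N$. For $u\in[t_k,t_{k+1}]$, let $U_u=P_k+\lambda(Z_u-Z_{t_k})$, so that $U_{t_{k+1}}=Y_{k+1}$. We have $U_u-X_u=\int_0^uf(s)dZ_s$, where $f(s)=G(t_{k+1}-t_j)-G(u-s)$ for $s\in(t_{j-1},t_j]$, $s\le u$. As $|f|\le\omega(h)$, estimate~\eqref{iso} gives
\begin{equation}\label{close}
\E[|U_u-X_u|^2]\le C\omega(h)^2.
\end{equation}
Let $\xi$ solve~\eqref{SDE} on $[t_k,t_{k+1}]$, starting from the projection of $P_k$ on $\scrC$. This starting point is square integrable and $\cF_{t_k}$-measurable, and conditioning on $\cF_{t_k}$ shows that $\xi$ stays in~$\scrC$. The difference $D=U-\xi$ satisfies $|D_{t_k}|=d_\scrC(P_k)$ and
$$
dD_u=\lambda\big(b(X_u)-b(\xi_u)\big)du+\lambda\big(\sigma(X_u)-\sigma(\xi_u)\big)dW_u.
$$
Since $|X_u-\xi_u|\le|D_u|+|U_u-X_u|$, It\^o's formula, the Lipschitz property and~\eqref{close} yield
$$
\E[|D_u|^2]\le e_k+C\int_{t_k}^u\big(\E[|D_s|^2]+\omega(h)^2\big)ds.
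$$
Now $d_\scrC(Y_{k+1})\le|D_{t_{k+1}}|$, so Gronwall's lemma gives $e_{k+1}\le e^{Ch}(e_k+Ch\,\omega(h)^2)$. As $e_0=0$, we get $e_N\le CTe^{CT}\omega(h)^2$. Together with~\eqref{close} for $k=N-1$ and $u=T$, this shows that $\E[d_\scrC(X_T)^2]\le C\omega(h)^2$. We conclude by letting $N\to\infty$.

(2) The kernel $G^\varepsilon=G(\varepsilon+\cdot)$ is continuous and nonincreasing on $\R_+$. It preserves nonnegativity by Theorem~\ref{thm_main} and Remark~\ref{rk_logconvex}, and $G^\varepsilon(0)\to\infty$ as $\varepsilon\to0$. By part~(1), the solution $X^\varepsilon$ of~\eqref{SVE} with kernel $G^\varepsilon$ satisfies $\P(X_T^\varepsilon\in\scrC)=1$ for small $\varepsilon$. Writing $dZ^\varepsilon_s=b(X_s^\varepsilon)ds+\sigma(X_s^\varepsilon)dW_s$, we have
$$
X_t-X_t^\varepsilon=\int_0^t(G-G^\varepsilon)(t-s)dZ_s+\int_0^tG^\varepsilon(t-s)d(Z-Z^\varepsilon)_s.
$$
By~\eqref{iso}, the Lipschitz property and $0\le G^\varepsilon\le G$, the bounded function $v(t)=\E[|X_t-X^\varepsilon_t|^2]$ on $[0,T]$ satisfies
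$$
v(t)\le C\|G-G^\varepsilon\|_{L^2(0,T)}^2+C\int_0^tG(t-s)^2v(s)ds.
$$
Choose $\theta>0$ such that $C\int_0^Te^{-\theta s}G(s)^2ds\le1/2$. Then $\sup_{t\le T}e^{-\theta t}v(t)\le2C\|G-G^\varepsilon\|_{L^2(0,T)}^2$, which tends to zero by dominated convergence. Hence $X^\varepsilon_T\to X_T$ in $L^2$, and $X_T\in\scrC$ almost surely since $\scrC$ is closed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS} E.~Abi Jaber, A.~Alfonsi, and G.~Szulda. Weak solutions of stochastic Volterra equations in convex domains with general kernels. arXiv:2506.04911, 2025.

\bibitem{Al} A.~Alfonsi. Nonnegativity preserving convolution kernels. Application to stochastic Volterra equations in closed convex domains and their approximation. \emph{Stochastic Process. Appl.}, 2025. arXiv:2302.07758.

\bibitem{AS} A.~Alfonsi and G.~Szulda. On non-negative solutions of stochastic Volterra equations with jumps and non-Lipschitz coefficients. \emph{Bernoulli}, 31, 2025. arXiv:2402.19203.

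\bibitem{BM} M.~A. Berger and V.~J. Mizel. Volterra equations with It\^o integrals. I. \emph{J. Integral Equations}, 2:187--245, 1980.

\bibitem{CF} O.~Ca\~nadas and M.~Friesen. Comparison principles for stochastic Volterra equations. arXiv:2403.15801, 2024.

\bibitem{Fr} A.~Friedman. On integral equations of Volterra type. \emph{J. Analyse Math.}, 11:381--413, 1963.

\bibitem{GLS} G.~Gripenberg, S.-O. Londen, and O.~Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem{GO} B.~G\"unther and L.~Overbeck. Affine Volterra covariance processes and application to commodity markets. arXiv:2609.24548, 2026.

\bibitem{Ka} T.~Kaluza. \"Uber die Koeffizienten reziproker Potenzreihen. \emph{Math. Z.}, 28:161--170, 1928.

\bibitem{Ke} D.~G. Kendall. Delphic semi-groups, infinitely divisible regenerative phenomena, and the arithmetic of $p$-functions. \emph{Z. Wahrsch. Verw. Gebiete}, 9:163--195, 1968.

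\bibitem{Ki64} J.~F.~C. Kingman. The stochastic theory of regenerative events. \emph{Z. Wahrsch. Verw. Gebiete}, 2:180--224, 1964.

\bibitem{Ki72} J.~F.~C. Kingman. Semi-$p$-functions. \emph{Trans. Amer. Math. Soc.}, 174:257--273, 1972.

\bibitem{LTZ} H.-L. Liao, T.~Tang, and T.~Zhou. Positive definiteness of real quadratic forms resulting from the variable-step approximation of convolution operators. arXiv:2011.13383, 2020.

\bibitem{Mi} R.~K. Miller. On Volterra integral equations with nonnegative integrable resolvents. \emph{J. Math. Anal. Appl.}, 22:319--340, 1968.

\bibitem{Wa} Z.~Wang. Existence and uniqueness of solutions to stochastic Volterra equations with singular kernels and non-Lipschitz coefficients. \emph{Statist. Probab. Lett.}, 78:1062--1071, 2008.

\bibitem{Wi} D.~V. Widder. \emph{The Laplace Transform}. Princeton University Press, 1941.

\end{thebibliography}

\end{document}
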